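\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\as}{\sqsubseteq_{\rm as}}
\newcommand{\dv}{\mathit{div}_\bot}
\newcommand{\fl}{\mathit{fail}_\bot}
\newcommand{\failures}{\mathit{failures}}
\newcommand{\tr}{\mathit{trace}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\new}{\mathit{new}}
\newcommand{\Atom}{\mathit{Atom}}
\newcommand{\wto}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\re}{^{\circlearrowleft}}
\newcommand{\Sim}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}

\title{Almost-Sure Testing and the Preservation of Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which implementations of a shared object can replace the atomic object in every randomised algorithm
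without destroying termination with probability~1? Strong linearisability is known to suffice, and
linearisability is known not to. This paper gives the exact condition for deterministic wait-free
implementations. For a single instance it lies strictly between the two; for unboundedly many
instances it is strong linearisability. The underlying result characterises almost-sure testing of
countable probabilistic processes by a simulation with penalties and refunds.
\end{abstract}

\section*{Introduction}

Many distributed algorithms toss coins in order to terminate. They are usually verified with atomic
objects, and then run with implementations of those objects. One would like to know when the
guarantee of termination with probability~1 survives this replacement.

Golab, Higham \& Woelfel \cite{GHW11} showed that linearisability \cite{HW90} does not preserve the
probability distributions of outcomes, and that \emph{strong} linearisability is what it takes to
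preserve them. Hadzilacos, Hu \& Toueg \cite{HHT20,HHT21} asked whether termination too can be lost.
They gave an algorithm that loses it with registers that are merely linearisable, but keeps it under
a condition weaker than strong linearisability. This leaves open which implementations preserve
termination for all algorithms. I am not aware of an earlier answer, nor of an answer to the general
question behind it: when does one probabilistic process almost surely pass all tests that another one
does?

To see the difficulty, consider
\[ P = a.b.P + a.c.P \qquad\mbox{and}\qquad Q = a.(\tau.b.Q+\tau.c.Q). \]
Classical must testing \cite{DH84} identifies them. Now let a client toss a coin after each $a$, and
continue only if the process performs the action, $b$ or $c$, that the coin names. With $P$ this
client stops almost surely, whereas $Q$ can keep it going forever. On the other hand, no client that
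stops almost surely with $a.b+a.c$ fails to do so with $a.(\tau.b+\tau.c)$, although quantitative
probabilistic testing separates these two. So a process may be harmless without being simulated by
its specification. What matters is whether the discrepancies add up.

The tool for adding them up is a likelihood ratio, phrased in the language of van Glabbeek's \emph{reward testing} \cite{vG19}. There, steps
carry rewards of either sign, so that a penalty can be made good later, and an infinite computation
is valued by the infimum of its partial sums. I apply this terminology to simulations. The simulating
process may distort probabilities, paying a penalty for an outcome that it makes too rare and earning
a refund for one that it makes too frequent. The results are as follows.
\begin{itemize}
\item Almost-sure testing is characterised by divergences, failures, and a simulation whose reward is
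  almost surely greater than $-\infty$ (Theorem~\ref{thm:main}).
\item If tests can restart a divergence-free process, every penalty is fatal
  (Theorem~\ref{thm:restart}).
\item A deterministic wait-free implementation preserves termination iff it has a random
  prefix-preserving linearisation that succeeds on each execution with positive probability. It does
  so for unboundedly many instances iff it is strongly linearisable (Theorem~\ref{thm:objects}).
\item No such implementation of even one multi-writer register from single-writer registers
  preserves termination (Theorem~\ref{thm:register}).
\end{itemize}

\section{General setting}

Fix a countable set $A$ of visible actions and an internal action $\tau\notin A$. A \emph{process}
has countably many states, one of them initial, and countably many transitions $t=(p,\alpha,\Delta)$.
Here $p$ is a state, $\alpha\in A\cup\{\tau\}$, and $\Delta$ is a distribution on states with finite
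support. A process is \emph{image-finite} if each state has finitely many transitions with any given
label. It is \emph{nonprobabilistic} if each $\Delta$ is a point distribution $\delta_{p'}$.

A \emph{path} is a finite or infinite sequence $p_0t_1p_1t_2\cdots$ with
$t_i=(p_{i-1},\alpha_i,\Delta_i)$ and $\Delta_i(p_i)>0$. It starts in the initial state, unless
stated otherwise. Its \emph{trace} is its sequence of visible labels, and its length $|y|$ is its
number of transitions.

A \emph{scheduler} $s$ maps each finite path $y$ to a subdistribution $s(y)$ on the transitions of
its last state; with the missing probability it halts. It induces a probability measure $\Pr_s$ on
finite and infinite paths, then called \emph{runs}. Let $w_s(y)$ be the probability that the run has
the prefix $y$. A scheduler that also uses private coins and memory induces the same measure as an
ordinary one, found by conditioning on the path so far \cite{Kuhn53}. I use this fact freely. In
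particular, schedulers can be mixed.

A state \emph{diverges} if some scheduler started there performs, with positive probability,
infinitely many $\tau$-steps and nothing else.

\begin{definition}
For a process $P$,
\begin{itemize}
\item $\dv(P)$ consists of the $\sigma\rho\in A^*$ such that some path with trace $\sigma$ ends in a
  diverging state;
\item $\failures(P)$ consists of the pairs $(\sigma,X)$, with $X\subseteq A$, such that some path with
  trace $\sigma$ ends in a state without transitions labelled in $X\cup\{\tau\}$;
\item $\fl(P):=\failures(P)\cup\{(\sigma,X)\mid\sigma\in\dv(P),\ X\subseteq A\}$.
\end{itemize}
$P$ is \emph{divergence-free} if $\dv(P)=\emptyset$.
\end{definition}

A state that does not diverge has a $\tau$-path to a state without $\tau$-transitions. Hence
\begin{equation}\label{eq:trace}
\mbox{if $\sigma$ is the trace of a finite path of $P$, then $(\sigma,\emptyset)\in\fl(P)$.}
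\end{equation}

\section{Almost-sure testing}

A \emph{test} $T$ is a process in which some states are marked as \emph{success states}. The states
of $T\|P$ are pairs of states of $T$ and $P$. Each component performs its $\tau$-transitions alone.
Two transitions with the same visible label are performed together, with the product of their
distributions as target.

\begin{definition}
A run of $T\|P$ \emph{fails} if it visits no success state, and is either infinite or ends in a state
without transitions. $P$ \emph{passes} $T$ if under every scheduler of $T\|P$ the failing runs have
probability $0$. Write $P\as Q$ if $Q$ passes every test that $P$ passes.
\end{definition}

Equivalently, $P$ passes $T$ if every scheduler that halts only when it has to reaches a success
state with probability~1. Any parallel environment of $P$ can be regarded as a test. So $P\as Q$ says
that replacing $P$ by $Q$ never stops an environment from almost surely reaching its goal.

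\section{Simulation with rewards}\label{sec:sim}

In this section and the next, $P$ is an image-finite process with initial state $p_0$, and $Q$ is any
process.

For a state $p$ of $P$, write $p\wto{\alpha}\Theta'$ if there is a scheduler started in $p$ such
that, for each $p'$, the number $\Theta'(p')\geq0$ is at most the probability of halting in $p'$
after a path with trace $\alpha$. For $\alpha=\tau$ the empty trace is meant. For a finite measure
$\Theta$ on states, write $\Theta\wto{\alpha}\Theta'$ if $\Theta'=\sum_p\Theta(p)\Theta'_p$ with
$p\wto{\alpha}\Theta'_p$ for all $p$. In that case the total masses satisfy $|\Theta'|\leq|\Theta|$,
and $\Theta\wto{\alpha}\Theta''$ for every measure $\Theta''\leq\Theta'$.

Let $Y$ be the set of finite paths of $Q$ whose trace is not in $\dv(P)$. It is countable and
prefix-closed. Call a transition $t$ \emph{admissible} at $y\in Y$ if it leaves the last state of $y$
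and the extensions $ytq'$ lie in $Y$. This does not depend on the outcome $q'$.

\begin{definition}\label{df:sim}
A \emph{weighted simulation} $D$ of $Q$ by $P$ assigns to each $y\in Y$ a finite measure $D_y$ on the
states of $P$. It assigns $\delta_{p_0}$ to the path of length $0$, and satisfies
\[ D_y\wto{\alpha}\sum_{q'}\Delta(q')\,D_{ytq'} \]
whenever $t=(q,\alpha,\Delta)$ is admissible at $y$. Let $L_D(y):=|D_y|$.

The \emph{reward} for a step from $y$ to $y'$ is $\log L_D(y')-\log L_D(y)$. For a run whose finite
prefixes $y_0,y_1,\dots$ all lie in $Y$, the \emph{reward} is the infimum of the partial sums of its
step rewards, that is, $\inf_n\log L_D(y_n)$, with $\log0=-\infty$. Let $N_D$ be the set of such runs
with reward $-\infty$.

$D$ is \emph{solvent} if $\Pr_s(N_D)=0$ for every scheduler $s$ of $Q$. It is \emph{lossless} if
$L_D(y)=1$ for all $y\in Y$.
\end{definition}

One may read $L_D(y)$ as a likelihood ratio. It compares the probability with which the simulator
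reproduces $y$ to the probability that the coins of $Q$ give to $y$. It can exceed $1$, but
\begin{equation}\label{eq:super}
L_D(y)\geq\sum_{q'}\Delta(q')\,L_D(ytq').
\end{equation}
Up to unfolding $Q$ into its paths, a lossless simulation between divergence-free processes is a
probabilistic forward simulation \cite{LSV07}.

Let $\Sim$ be the set of weighted simulations. It is not empty, as one may assign $0$ to all paths of
positive length. Give it the product topology, using the $\ell^1$-norm in each coordinate $y$.

\begin{lemma}\label{lem:compact}
$\Sim$ is convex and compact. In particular it is closed under countable convex combinations.
\end{lemma}

\begin{proof}
Let $e_n(p)$ be the greatest probability with which a scheduler started in $p$ begins with $n$
$\tau$-steps. Then
\[ e_{n+1}(p)=\max_{(p,\tau,\Delta)}\sum_{p'}\Delta(p')e_n(p'), \]
where $\max\emptyset=0$. The maximum and the sum are finite, so the decreasing limit $e$ of the $e_n$
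satisfies the same equation. Always choosing a transition that attains the maximum for $e$ yields $n$
$\tau$-steps with probability at least $e(p)$, for every $n$. So $e_n(p)\to0$ if $p$ does not diverge.

Let $t$, with label $\alpha$, be admissible at $y$, and let $P$ reach $p$ with trace $\tr(y)$. I claim
that $W(p):=\{\Theta'\mid p\wto{\alpha}\Theta'\}$ is convex and compact. Only the paths $\pi$ from $p$
whose trace is empty or $\alpha$ matter. There are finitely many of each length, and none of them
visits a diverging state.

A witness for $p\wto{\alpha}\Theta'$ is given by the probabilities $z(\pi,t')$ of following $\pi$ and
then choosing $t'$, and $z(\pi)$ of following $\pi$, halting, and being counted in $\Theta'$. The only
constraint is that $z(\pi)+\sum_{t'}z(\pi,t')$ is at most the probability of following $\pi$. The
latter is $1$ for the trivial path, and $z(\pi',t')\Delta'(p')$ if $\pi=\pi't'p'$ and $t'$ has target
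$\Delta'$. So the witnesses form a compact convex subset of a product of unit intervals, and $W(p)$ is
its image under the linear map
\[ z\mapsto\sum_{\pi\textrm{ with trace }\alpha}z(\pi)\,\delta_{\mathit{last}(\pi)}. \]
The paths longer than $n+k$ contribute mass at most $e_n(p)+\max_{p'}e_k(p')$, where $p'$ ranges over
the finitely many states that the relevant paths reach within $n$ steps. Choosing first $n$ and then
$k$ makes this arbitrarily small, uniformly in $z$. So the map is continuous, and the claim follows.

By induction on $y$ I now find compact sets $K_y$, of measures on the states reached with trace
$\tr(y)$, such that $D_y\in K_y$ for all $D\in\Sim$. Start with $\{\delta_{p_0}\}$. Given $K_y$, the
relation $R=\{(\Theta,\Theta')\mid\Theta\in K_y,\ \Theta\wto{\alpha}\Theta'\}$ is a continuous image
of $K_y\times\prod_pW(p)$, and hence compact. Its second projection is downward closed, so it contains
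$\Delta(q')D_{ytq'}$. Let $K_{ytq'}$ be that projection divided by $\Delta(q')$. As each $R$ is closed,
$\Sim$ is a closed subset of $\prod_yK_y$. Its convexity follows from that of the sets $W(p)$.
\end{proof}

A \emph{prober} is a scheduler of $Q$ that at each $y\in Y$ chooses among finitely many admissible
transitions. Solvency need only be checked for probers. Namely, halting instead of taking an
inadmissible transition does not lower the probability of $N_D$. Moreover, cutting the $j$-th choice
down to finitely many transitions, at a cost of $\eta2^{-j}$, changes any probability by at most
$\eta$.

Under a prober $s$, the sequence $L_D(y_n)$, set to $0$ after halting, is a nonnegative
supermartingale by~\eqref{eq:super}. Its expectation
\[ \langle s,D\rangle_n:=\sum_{|y|=n}w_s(y)L_D(y) \]
is nonincreasing in $n$. Being a finite sum, it is continuous and affine in $D$.

Each prober $s$ yields a test $T_s$, which starts in the path of length $0$. It has a success state
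$\omega$, and states $y$, $(y,t)$ and $[y,t]$, for $y\in Y$ and $t=(q,\alpha,\Delta)$ admissible at $y$.
\begin{itemize}
\item State $y$ has one $\tau$-transition. It leads to $(y,t)$ with probability $s(y)(t)$, and to
  $\omega$ with the remaining probability.
\item State $(y,t)$ has an $\alpha$-transition to $[y,t]$ and a $\tau$-transition to $\omega$.
\item State $[y,t]$ has a $\tau$-transition to $ytq'$ for each $q'$ with $\Delta(q')>0$.
\end{itemize}
Thus the test draws a transition, and leaves it to the scheduler to announce its outcome.

\begin{lemma}\label{lem:test}
Let $s$ be a prober.
\begin{enumerate}
\item[(a)] Under some scheduler of $T_s\|Q$, the test enters each $y\in Y$ with probability $w_s(y)$.
\item[(b)] For every scheduler of $T_s\|P$ there is a $D\in\Sim$ such that the test enters each
  $y\in Y$ with probability $w_s(y)L_D(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
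(a) Let $Q$ perform each transition that the test draws, and announce its true outcome.

(b) If $w_s(y)=0$ then $y$ is never entered; put $D_y:=0$. Otherwise let $w_s(y)D_y(p)$ be the
probability that the test enters $y$ at a moment when $P$ is in state $p$.

Let $t=(q,\alpha,\Delta)$ be admissible at $y$. If $w_s(y)s(y)(t)=0$, the condition of
Definition~\ref{df:sim} is trivial. Otherwise condition on entering $y$ with $P$ in $p$, and force the
draw at $y$ to yield $t$. Let $\Theta'_p(p')$ be the probability that the test then leaves $[y,t]$
with $P$ in $p'$. In between, $P$ is driven by a scheduler with private coins and performs the trace
$\alpha$. So $p\wto{\alpha}\Theta'_p$. The actual draw is independent of all that precedes it, and
therefore
\[ w_s(y)\,s(y)(t)\sum_pD_y(p)\Theta'_p=\sum_{q'}w_s(ytq')D_{ytq'}
   =w_s(y)\,s(y)(t)\sum_{q'}\Delta(q')D_{ytq'}.\qedhere \]
\end{proof}

\section{Characterising almost-sure testing}

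Suppose that no simulation is solvent. Then each simulation is defeated by some prober, with some
positive probability. A test requires much more: a single prober that defeats all simulations almost
surely, and yet has a chance to run forever. The next result bridges this gap.

\begin{proposition}\label{pr:sep}
Suppose that each $y\in Y$ has $L_D(y)>0$ for some $D\in\Sim$, and that no $D\in\Sim$ is solvent. Then
there is a prober $s$ whose run is infinite with positive probability, such that
$\lim_n\langle s,D\rangle_n=0$ for all $D\in\Sim$.
\end{proposition}

\begin{proof}
\emph{Step 1: a simulation that is optimal everywhere.} Let $\rho_D(y)$ be the supremum, over all
probers continuing from $y$, of the probability of $N_D$. Let $\rho(y):=\inf_D\rho_D(y)$. As $Y$ is
countable, there is a sequence $D^1,D^2,\dots$ in $\Sim$ such that each $y$ has
$\inf_k\rho_{D^k}(y)=\rho(y)$, as well as $L_{D^k}(y)>0$ for some $k$.

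Put $D^*:=\sum_k2^{-k}D^k\in\Sim$ and $N^*:=N_{D^*}$. Since $L_{D^*}\geq2^{-k}L_{D^k}$, one has
$N^*\subseteq N_{D^k}$ for all $k$. Hence $\rho_{D^*}=\rho$. Moreover $L_{D^*}$ is positive
everywhere, so all runs in $N^*$ are infinite. As $D^*$ is not solvent, there are $\beta>0$ and a
prober $s_0$ with $\Pr_{s_0}(N^*)>\beta$. Call a prober \emph{good} if it gives $N^*$ a probability
greater than $\beta$.

\emph{Step 2: defeating one simulation.} Fix a good prober $s$, a number $n$, and $\varepsilon>0$. Let
$\mathcal S$ be the set of good probers that agree with $s$ on paths shorter than $n$. I claim that for
each $D\in\Sim$ there are $s_D\in\mathcal S$ and $m_D>n$ with $\langle s_D,D\rangle_{m_D}<\varepsilon$.

Let $E:=\frac12(D+D^*)$. For $y$ of length $n$ with $w_s(y)>0$ one has
\[ \rho_E(y)\geq\rho(y)=\rho_{D^*}(y)\geq{\textstyle\Pr_s}(N^*\mid y). \]
So $\sum_{|y|=n}w_s(y)\rho_E(y)\geq\Pr_s(N^*)>\beta$. Hence $s$ can be changed, on paths of length at
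least $n$, into a prober $s'$ with $\Pr_{s'}(N_E)>\beta$. Note that $N_E\subseteq N^*$.

By Doob's theorem \cite{Wil91}, the nonnegative supermartingale $L_E(y_k)$ converges almost surely. On
$N_E$ its terms are positive and have infimum $0$, so there its limit is $0$. Thus for some $k\geq n$
the event $N_E\cap\{L_E(y_k)<\varepsilon/2\}$ has probability greater than $\beta$. Let $s_D$ be $s'$,
except that it halts at each $y$ of length $k$ with $L_E(y)\geq\varepsilon/2$. Then $s_D\in\mathcal S$.
By $L_D\leq2L_E$ and~\eqref{eq:super}, one has
$\langle s_D,D\rangle_{k+1}\leq2\langle s_D,E\rangle_{k+1}<\varepsilon$.

\emph{Step 3: defeating all simulations.} The sets
$\{D'\mid\langle s_D,D'\rangle_{m_D}<\varepsilon\}$ form an open cover of $\Sim$. Take a finite
subcover, given by $s^1,\dots,s^r\in\mathcal S$, and let $m$ be the largest $m_D$ involved. By
monotonicity in $m$, the convex set
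\[ \{(\langle s^1,D\rangle_m,\dots,\langle s^r,D\rangle_m)\mid D\in\Sim\} \]
is disjoint from $[\varepsilon,\infty)^r$. A separating hyperplane yields a probability vector
$\lambda$ with $\sum_i\lambda_i\langle s^i,D\rangle_m\leq\varepsilon$ for all $D$. Mixing the $s^i$
with weights $\lambda_i$ gives a prober $\bar s\in\mathcal S$ with
$\langle\bar s,D\rangle_m\leq\varepsilon$ for all $D\in\Sim$.

\emph{Step 4: iteration.} Starting from $s_0$ and $n_0=0$, Steps 2 and 3 produce good probers $s_j$
and numbers $n_1<n_2<\cdots$ with two properties: $s_{j+1}$ agrees with $s_j$ on paths shorter than
$n_j$, and $\langle s_j,D\rangle_{n_j}\leq1/j$ for all $D$. Let $s$ agree with each $s_j$ on paths
shorter than $n_j$. Then $\langle s,D\rangle_{n_j}\leq1/j$ for all $D$. The run of $s$ has length at
least $n_j$ with probability at least $\Pr_{s_j}(N^*)>\beta$. So it is infinite with probability at
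least $\beta$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be image-finite. Then $P\as Q$ iff
\[ \dv(P)\supseteq\dv(Q),\qquad\fl(P)\supseteq\fl(Q),\qquad
   \mbox{and there is a solvent simulation of $Q$ by $P$.} \]
\end{theorem}

\begin{proof}
``$\Rightarrow$'': Suppose that one of the conditions fails, and consider the first that does.

Case 1: Let $a_1\cdots a_n\in\dv(Q)\setminus\dv(P)$. After shortening this trace, one may assume that
it leads $Q$ to a diverging state. Take the test $u_0$, where $u_i=\tau.\omega+a_{i+1}.u_{i+1}$ for
$i<n$, $u_n=\tau.\omega$, and $\omega$ is the success state. Then $P$ passes it and $Q$ does not.

Case 2: Let $(a_1\cdots a_n,X)\in\fl(Q)\setminus\fl(P)$. The trace is not in $\dv(P)$, hence not in
$\dv(Q)$, so the pair is in $\failures(Q)$. Take the same test, but with $u_n=\sum_{a\in X}a.\omega$.
Again $P$ passes it and $Q$ does not.

Case 3: Both inclusions hold, but no simulation is solvent. Let $y\in Y$. By~\eqref{eq:trace}, $P$ has
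a path with trace $\tr(y)$. Cut it into pieces that match the transitions of $y$. Assign to each prefix
of $y$ the state at the end of the corresponding piece, weighted by the probability of the path up to
there. Assign $0$ to all other paths. This is a weighted simulation $D$ with $L_D(y)>0$.

So Proposition~\ref{pr:sep} yields a prober $s$. By Lemma~\ref{lem:test}(a), $Q$ does not pass $T_s$.
By Lemma~\ref{lem:test}(b), under any scheduler of $T_s\|P$ the test almost surely takes only finitely
many steps. The trace stays outside $\dv(P)$, so almost surely $P$ takes only finitely many steps as
well. Every state of $T_s$ other than $\omega$ has a $\tau$-transition. Hence $P$ passes $T_s$.

\medskip\noindent
``$\Leftarrow$'': Let both inclusions hold and let $D$ be solvent. Suppose that the run of $T\|Q$ fails
with positive probability under a scheduler $s$. I show that $P$ does not pass $T$. One of the
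following kinds of failing run has positive probability.

Case 1: The trace performed by $Q$ has a prefix in $\dv(P)$. Then some prefix $\sigma$ leads $P$ to a
diverging state, and $T$ has a path with trace $\sigma$ that avoids success. A scheduler of $T\|P$ can
follow these two paths with positive probability, and then let $P$ diverge.

In the remaining cases the path of $Q$ stays within $Y$.

Case 2: The run is finite, with trace $\sigma$. The last state of $T$ has no $\tau$-transition; let $X$
be the set of actions it offers. Then $(\sigma,X)\in\failures(Q)$, and so $(\sigma,X)\in\failures(P)$.
Hence $T\|P$ has a finite failing run, which some scheduler follows with positive probability.

Case 3: The run is infinite, but $T$ takes only finitely many steps. There are countably many finite
paths. So after one of them, with positive probability, only $\tau$-steps of $Q$ occur, forever. Its
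trace lies in $\dv(Q)\subseteq\dv(P)$, so this case does not arise.

Case 4: $T$ takes infinitely many steps. Let $F$ be this event. For a path $z$ of $T\|Q$, let $y(z)$ be
its projection on $Q$. The projected run is that of a scheduler of $Q$. So by solvency, the infimum
$\ell$ of $L_D$ along the projected run is almost surely positive on $F$. Hence
$c:=\mathbb E_s[\mathbf 1_F\,\ell]>0$.

I construct a scheduler of $T\|P$ that keeps a path $z$ of $T\|Q$ in its private memory, such that $T$
is in the test state at the end of $z$. It maintains, for all $z$ with $y(z)\in Y$, the invariant
\[ \Pr[\mbox{the memory becomes $z$ while $P$ is in $p$}]=w_s(z)\,D_{y(z)}(p). \]
With memory $z$ and $y=y(z)$, it draws a transition of $T\|Q$ from $s(z)$. If this is a $\tau$-step of
$T$, it performs that step and records it. Otherwise the transition involves some
$t=(q,\alpha,\Delta)$ of $Q$. If $t$ is not admissible, the scheduler halts. If it is, write
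\[ \Theta':=\sum_{q'}\Delta(q')D_{ytq'}=\sum_pD_y(p)\Theta'_p\qquad\mbox{with }p\wto{\alpha}\Theta'_p. \]
From the current state $p$, the scheduler runs a witness for $p\wto{\alpha}\Theta'_p$, synchronising a
visible $\alpha$ with the transition of $T$ that was drawn. It halts on the runs that are not counted,
so that it goes on from $p'$ with probability exactly $\Theta'_p(p')$. It then records the new state of
$T$, together with a state $q'$ chosen with probability $\Delta(q')D_{ytq'}(p')/\Theta'(p')$.
Multiplying these probabilities and summing over $p$ gives the invariant for the extended path.

Let $Z_k$ be the set of paths $z$ that avoid success, have $y(z)\in Y$, and end with the $k$-th step of
$T$. Each run in $F$ has exactly one prefix in $Z_k$. So the memory reaches $Z_k$ with probability
\[ \sum_{z\in Z_k}w_s(z)L_D(y(z))\geq c. \]
These events decrease with $k$. Hence, with probability at least $c$, the run of $T\|P$ is infinite and
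avoids success.
\end{proof}

The next example shows that refunds cannot be left out of Definition~\ref{df:sim}.

\begin{example}
Let $P$ perform $a$ and then behave as $0.P$ or $1.P$, each with probability $\frac12$. Let $Q_k$
perform $a$ and then behave as $1.Q_{k+1}$ with probability $\frac12+\varepsilon_k$, and as
$0.Q_{k+1}$ otherwise, where $0<\varepsilon_k<\frac12$. These processes have the same failures.

In round $k$, any simulation of $Q_1$ by $P$ multiplies its weight by at most $1/(1+2\varepsilon_k)$ on
outcome $1$, and by at most $1/(1-2\varepsilon_k)$ on outcome $0$. The obvious simulation attains both
bounds. By Kakutani's theorem \cite{Kak48}, the product of these factors almost surely has a positive
limit iff $\sum_k\varepsilon_k^2<\infty$. So this is the condition for $P\as Q_1$. It holds for
$\varepsilon_k=1/(k+2)$, although then the penalties of every simulation, taken without the refunds,
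almost surely add up to $-\infty$.
\end{example}

\section{Testing with restarts}

Let $\new$ be a fresh action. Let $P\re$ be $P$ with a $\new$-transition from every state to the
initial one. A test can now repeat an experiment and keep an account of the results. This turns any
reward test with a bias into an almost-sure test.

\begin{theorem}\label{thm:restart}
Let $P$ and $Q$ be divergence-free, and $P$ image-finite. Then $P\re\as Q\re$ iff
$\failures(P)\supseteq\failures(Q)$ and there is a lossless simulation of $Q$ by $P$.
\end{theorem}

\begin{proof}
Both $P\re$ and $Q\re$ are divergence-free, and $P\re$ is image-finite.

``$\Rightarrow$'': The inclusion of failures follows from Theorem~\ref{thm:main}, by looking at the
failures that do not mention $\new$. Suppose that no simulation of $Q$ by $P$ is lossless.
By~\eqref{eq:super} and induction on $y$, a simulation with $L_D\geq1$ everywhere would be lossless. So
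by Lemma~\ref{lem:compact} there is a finite $Z\subseteq Y$ such that the compact convex set
$\{(L_D(y))_{y\in Z}\mid D\in\Sim\}$ is disjoint from $[1,\infty)^Z$. Strict separation yields a
probability vector $\lambda$ on $Z$ and a $\gamma>0$ with
\[ \sum_{y\in Z}\lambda(y)L_D(y)\leq1-2\gamma\qquad\mbox{for all }D\in\Sim. \]

Take a prober $s$ that halts within a bounded number of steps and has $w_s(y)>0$ for all $y\in Z$. Turn
$T_s$ into a reward test, called a \emph{round}. It starts with a reward $1-\gamma$, charges a penalty
$\lambda(y)/w_s(y)$ on entering $y\in Z$, and ends in $\omega$. The total reward of a round is bounded.
By Lemma~\ref{lem:test}, its expectation is at least $\gamma$ under every scheduler for $P$, and equals
$-\gamma$ under one scheduler for $Q$.

The test $B_c$ plays one round after another, separated by $\new$, and stores the sum of all rewards.
It succeeds when this sum exceeds $c$ at the end of a round.

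Apply $B_c$ to $P\re$, under a scheduler that halts only when it has to. By divergence-freedom, each
round almost surely ends and, unless the test succeeds, is followed by $\new$. Whatever happened
before, a round has expected reward at least $\gamma$. By the Azuma--Hoeffding inequality \cite{Wil91},
the probability of completing $j$ rounds without success tends to $0$. So $P\re$ passes $B_c$ for
every $c$.

With $Q\re$, the rounds can be made independent and identically distributed, with mean $-\gamma$. By
the strong law of large numbers, their partial sums are almost surely bounded above. So for some $c$
they stay below $c$ with positive probability, and $Q\re$ does not pass $B_c$.

\medskip\noindent
``$\Leftarrow$'': A failure of $Q\re$ has the form $(\sigma_1\,\new\cdots\new\,\sigma_k,X)$, where the
$\sigma_i$ are traces of $Q$, $(\sigma_k,X)\in\failures(Q)$ and $\new\notin X$. By~\eqref{eq:trace} it
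is a failure of $P\re$. Let $D$ be lossless. Assign to a path of $Q\re$ the measure $D_y$, where $y$ is
the part of that path after the last $\new$. As $|D_y|=1$, one has $D_y\wto{\new}\delta_{p_0}$. So this
is a lossless, and hence solvent, simulation of $Q\re$ by $P\re$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Shared objects}

Fix $n$ threads and a deterministic sequential type, with countably many operations, each applicable in
every state. The visible actions are $\mathit{call}_i(o)$ and $\mathit{ret}_i(v)$. In the \emph{atomic
object} $\Atom$, an idle thread $i$ accepts any $\mathit{call}_i(o)$, then applies $o$ in a single
$\tau$-step, and then returns the response. This process is nonprobabilistic, image-finite and
divergence-free.

An \emph{implementation} $I$ gives deterministic code for each thread and operation, acting on
deterministic atomic base objects. It too is a nonprobabilistic process, whose paths are called
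\emph{executions}. Steps on base objects are labelled $\tau$. Calls and returns affect only the local
state of their thread. An idle thread accepts any call, and a thread with a pending operation has
exactly one next step. Throughout, $I$ is \emph{wait-free}: no operation takes infinitely many steps.
Hence $I$ is divergence-free.

A \emph{client} is a randomised program for finitely many threads, of which threads $1,\dots,n$ may use
the object. It may also use atomic objects of its own, and coins with finitely many outcomes. It
\emph{terminates} with an object if under every scheduler its run is almost surely finite. Schedulers
see all past coin tosses, so they are the strong adversaries of \cite{GHW11}.

A client is a test, whose success states are those in which all threads have halted. No other state of
the combined system is stuck, so terminating is the same as passing.

\begin{definition}
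$I$ \emph{preserves termination} if every client that terminates with $\Atom$ terminates with $I$.
\end{definition}

Finitely many objects can be replaced one at a time, by regarding the others as part of the client.
This argument does not cover algorithms that allocate fresh objects in every round. For those, let
$I^\N$ consist of countably many independent instances of $I$. It is one implementation, whose
operations name the instance that they address.

A \emph{linearisation} of a finite execution $y$ is a sequence of operations with responses that is
valid for the type \cite{HW90}. It contains all operations completed in $y$, with their actual
responses, and possibly some pending ones. It puts $o$ before $o'$ whenever $o$ returns before $o'$ is
called.

\begin{definition}
An \emph{on-line linearisation} is a function $f$, defined on a nonempty prefix-closed set of finite
executions, such that $f(y)$ is a linearisation of $y$, and $f(y)$ is a prefix of $f(y')$ whenever $y$
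is a prefix of $y'$.

$I$ is \emph{strongly linearisable} \cite{GHW11} if some such $f$ is total. It is \emph{positively
strongly linearisable} if there is a probability measure $\nu$ on on-line linearisations such that, for
every finite or infinite execution $\xi$,
\[ \nu\{f\mid\mbox{all finite prefixes of $\xi$ lie in }\dom(f)\}>0. \]
\end{definition}

A finite execution has finitely many linearisations. So the on-line linearisations form a closed subset
of a countable product of finite sets, and $\nu$ is a Borel measure on this compact space.

\begin{lemma}\label{lem:lin}
The functions $L_D$, for $D$ a weighted simulation of $I$ by $\Atom$, are exactly the functions
$y\mapsto\nu\{f\mid y\in\dom(f)\}$, for $\nu$ a probability measure on on-line linearisations.
\end{lemma}

\begin{proof}
Let $D$ be given. Choose paths $\pi_y$ of $\Atom$ at random, by induction on $y$, starting with the
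trivial path. Let $y'$ extend $y$ by one step with label $\alpha$, and write
$D_{y'}=\sum_pD_y(p)\Theta'_p$ with $p\wto{\alpha}\Theta'_p$. If $\pi_y$ is defined and ends in $p$,
extend it to $\pi_{y'}$ by running a witness for $p\wto{\alpha}\Theta'_p$. Leave $\pi_{y'}$ undefined
if that run is not counted, or if $\pi_y$ is undefined. Then $\pi_y$ has the trace of $y$, and it is
defined and ends in $p$ with probability $D_y(p)$. Let $f(y)$ list the operations in the order in which
$\pi_y$ applies them. This is a random on-line linearisation, defined at $y$ with probability $L_D(y)$.

Conversely, each $f$ yields paths $\pi_y$ for $y\in\dom(f)$, as follows. Let $y'\in\dom(f)$ extend $y$
by one step. The operations that $f(y')$ adds to $f(y)$ have been called in $y'$ and are not completed
in $y$. Extend $\pi_y$ by applying them in order. If the step is a call, perform it first; if it is a
return, perform it last. Given $\nu$, let $D_y(p)$ be the probability that $\pi_y$ is defined and ends
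in $p$. In a nonprobabilistic process, any distribution on finite paths from a given state is induced
by a scheduler. So $D$ is a weighted simulation.
\end{proof}

\begin{theorem}\label{thm:objects}
Let $I$ be a deterministic wait-free implementation.
\begin{enumerate}
\item[(a)] $I$ preserves termination iff it is positively strongly linearisable.
\item[(b)] $I^\N$ preserves termination iff $I$ is strongly linearisable.
\end{enumerate}
If $I$ is not strongly linearisable, then some client takes a finite expected number of steps with
atomic objects, whereas with $I^\N$ a scheduler makes it run forever with probability $1$.
\end{theorem}

\begin{proof}
As $I$ is nonprobabilistic, a scheduler can follow any given execution with certainty. So $D$ is solvent
iff $N_D=\emptyset$. By Lemma~\ref{lem:lin} and continuity of measures, a solvent simulation of $I$ by
$\Atom$ therefore exists iff $I$ is positively strongly linearisable.

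\medskip\noindent
(a) ``$\Leftarrow$'': By Theorem~\ref{thm:main} it remains to show that
$\failures(\Atom)\supseteq\failures(I)$. Let an execution $y$ end in a state without
$\tau$-transitions. Then all pending operations are about to return. Append these returns, obtaining
$y'$. A solvent $D$ has $L_D(y')>0$, so $\Atom$ has a path with the trace of $y'$. In it, move the
$\tau$-steps that occur among the appended returns ahead of those returns. The state reached just
before these returns has no $\tau$-transitions, and offers the same actions as the last state of $y$.

\medskip\noindent
(a) ``$\Rightarrow$'': The test $T_s$ observes all calls and returns at once, which a client cannot do.
So I first turn a prober $s$ of $I$ into a client $C_s$. It uses one further thread, the
\emph{conductor}, and atomic single-writer registers $X_i$ and $R_i$ for $1\leq i\leq n$.
\begin{itemize}
\item For $k=1,2,\dots$, thread $i$ reads $X_i$, and halts unless it finds a pair $(k,o)$. Otherwise it
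  performs $o$ on the object, obtains a response $v$, and writes $(k,v)$ to $R_i$.
\item The conductor stores an execution $y$, initially trivial. It repeatedly draws a transition $t$
  from $s(y)$, halting with the missing probability. If $t$ is the $k$-th call of thread $i$, with
  operation $o$, it writes $(k,o)$ to $X_i$. If $t$ is the $k$-th return of thread $i$, with value $v$,
  it reads $R_i$, and halts unless it finds $(k,v)$. Then it extends $y$ by $t$.
\end{itemize}
If the conductor takes only finitely many steps, then so do all other threads.

With $I$, a scheduler can let the threads carry out exactly the transitions that the conductor draws.
It lets thread $i$ read $X_i$ and make its call right after the conductor's write. It performs each
$\tau$-step once it has been drawn. It lets thread $i$ return and write $R_i$ right before the
conductor's read. Then the conductor reaches each $y$ with probability $w_s(y)$.

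With $\Atom$, an operation is applied after the conductor's write that requests it, and before any
successful read that acknowledges it. Regard these writes as the calls, and these successful reads as
the returns. Then each scheduler for $C_s$ and $\Atom$ induces one for $T_s\|\Atom$, with private
memory. So by Lemma~\ref{lem:test}(b) there is a $D\in\Sim$ such that
\begin{equation}\label{eq:conductor}
\mbox{the conductor reaches each $y$ with probability $w_s(y)L_D(y)$.}
\end{equation}

Now suppose that no simulation is solvent.

Case 1: Some $y$ has $L_D(y)=0$ for all $D$. Let $s$ follow $y$ with certainty, and let the conductor
loop forever once it reaches $y$. This client terminates with $\Atom$, but not with $I$.

Case 2: There is no such $y$. Take $s$ from Proposition~\ref{pr:sep}. By~\eqref{eq:conductor}, $C_s$
terminates with $\Atom$. With $I$ it runs forever with positive probability.

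\medskip\noindent
(b) ``$\Leftarrow$'': Let $f$ be a total on-line linearisation of $I$. At each step of $I^\N$, append
the operations that $f$ adds for the instance concerned. Each operation is appended between its call
and its return, so this is a total on-line linearisation of $I^\N$. Now apply (a).

\medskip\noindent
(b) ``$\Rightarrow$'': Let $I$ not be strongly linearisable. By compactness, some finite prefix-closed
set $Z$ of executions is contained in no $\dom(f)$. By wait-freedom, $Z$ can be enlarged so that its
maximal elements have no pending operations. Let $s$ choose uniformly among the steps that stay within
$Z$, and let $\gamma>0$ be the least weight $w_s(y)$ of a maximal element. Every $f$ is undefined on
some maximal element. So Lemma~\ref{lem:lin} gives
\[ \sum_{y\textrm{ maximal in }Z}w_s(y)L_D(y)\leq1-\gamma\qquad\mbox{for all }D\in\Sim. \]
The client runs $C_s$ on the first instance. Whenever the conductor reaches a maximal element, it starts
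afresh on the next instance, while the counters $k$ keep increasing. With $I^\N$, the scheduler
described above completes every round. With atomic objects, by~\eqref{eq:conductor}, each round is
completed with conditional probability at most $1-\gamma$. Rounds have bounded length, so the expected
number of steps is finite.
\end{proof}

\section{A hierarchy of correctness conditions}

Strong linearisability implies positive strong linearisability, which implies linearisability. Both
implications are strict. The following example settles the first.

\begin{example}
A \emph{flag} has operations $\mathit{set}$ and $\mathit{test}$; the latter returns $1$ if a
$\mathit{set}$ has occurred, and $0$ otherwise. Implement it for $n\geq3$ threads with bits
$b_1,\dots,b_n$, initially $0$. To set the flag, thread $i$ writes $1$ to $b_i$. To test it, a thread
reads $b_1,\dots,b_n$ in turn and returns their disjunction.

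Let thread 3 start a test and read $b_1=0$. Then let thread 1 complete a $\mathit{set}$. Any
linearisation of this execution either contains the test, with a fixed response, or forces it to return
$1$. Yet the test returns $0$ if it now runs alone, and $1$ if thread 2 first sets the flag. So the
implementation is not strongly linearisable.

Now linearise each $\mathit{set}$ at its write. For each test that is pending at the very first write,
toss a fair coin. On heads, linearise it just before that write, with response $0$. Linearise all other
tests at their return. Tests that return before the first write return $0$, and tests called after it
return $1$. So only the coins can be wrong, and on each execution they are all right with probability
at least $2^{-n}$.

By Theorem~\ref{thm:objects}, this flag preserves termination of all clients that use finitely many
instances, but not of all clients that use infinitely many.
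\end{example}

Multi-writer registers have deterministic wait-free linearisable implementations from single-writer
registers; see for instance \cite{HHT21}. So the next theorem settles the second implication. Helmi,
Higham \& Woelfel \cite{HHW12} proved that no such implementation is strongly linearisable. By
Theorem~\ref{thm:objects}(b), each therefore breaks some client that uses infinitely many registers. In
fact one register is enough. The proof is a valency argument, in the manner of \cite{FLP85,HHW12}.

\begin{theorem}\label{thm:register}
For $n\geq3$, no deterministic wait-free implementation of a multi-writer Boolean register from atomic
single-writer multi-reader registers preserves termination.
\end{theorem}

\begin{proof}
Suppose that $I$ does. By Theorem~\ref{thm:objects}(a) it is positively strongly linearisable, by some
measure $\nu$. In particular it is linearisable.

Call an execution \emph{clean} if it has no pending operations and ends with a write of $0$ that
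overlaps no other operation. Let $x$ be clean. Consider its extensions in which a thread $r$ performs
one read, and two other threads $w_0$ and $w_1$ each perform one write of $1$. By wait-freedom and
K\"onig's lemma they form a finite tree. A node is \emph{bivalent} if the read returns $0$ on one branch
through it and $1$ on another. The root $x$ is bivalent.

I claim that at some bivalent node a write has returned. If not, take a bivalent node without bivalent
children. There all three threads have a next step, and each of these steps determines the value of the
read. Consider two of them that determine different values. They do not commute, so one writes a base
register that the other reads. The reading step belongs to $r$. For otherwise, the configurations after
the write alone, and after the read followed by the write, differ only in the local state of a thread
other than $r$; and then $r$, running alone, returns the same value from both.

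It follows that the steps of $w_0$ and $w_1$ determine one value, and that of $r$ the other. So both
$w_0$ and $w_1$ are about to write the base register that $r$ is about to read. This is impossible for a
single-writer register, which proves the claim.

Let $z$ be a bivalent node at which a write has returned. Extend it to leaves at which the read has
returned $0$ and $1$, respectively, and extend these to clean executions $x_0$ and $x_1$. If
$z\in\dom(f)$, then $f(z)$ contains a write of $1$ from this tree. So either $f(z)$ already fixes the
response of the read, or the read is linearised after that write and must return $1$. Hence no $f$ is
defined on both $x_0$ and $x_1$. So for some $b$,
\[ \nu\{f\mid x_b\in\dom(f)\}\leq\tfrac12\,\nu\{f\mid x\in\dom(f)\}. \]
Repeating this from $x_b$ yields an infinite execution on which $f$ is defined throughout with
probability $0$, a contradiction.
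\end{proof}

\section{Related work}

The use of signed rewards in the test for Theorem~\ref{thm:restart}, and the phrasing of a run's value as an infimum of partial sums, are taken
from \cite{vG19}. That paper treats nonprobabilistic processes and places the rewards in the tests. The
first two clauses of Theorem~\ref{thm:main}, and the tests that establish them, go back to \cite{DH84}.
Solvency takes the place of the clause on infinite traces in the characterisation of must testing in
\cite{vG19}.

Quantitative testing of probabilistic processes stems from \cite{YL92,Seg96}. It is characterised by
simulations in \cite{DGHM08} for finite processes, and in \cite{DGHM09} for finite-state ones. Negative
rewards are added in \cite{DGHM14}. These preorders compare probabilities of success, whereas $\as$ only
asks whether they equal~1. Lynch, Segala \& Vaandrager \cite{LSV07} characterise the trace distribution
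precongruence by probabilistic forward simulations. The test $T_s$ is a relative of their tester, which
also tracks the states of the process under test. Separating hyperplanes are used to construct reward
tests in \cite{DGMZ07}. Solvency is a form of absolute continuity, and Step~1 of
Proposition~\ref{pr:sep} adapts the exhaustion argument familiar from the Lebesgue decomposition.

Strong linearisability is due to \cite{GHW11}, where its sufficiency and locality are proved. So the
direction ``$\Leftarrow$'' of Theorem~\ref{thm:objects}(b) is essentially theirs. Their necessity theorem
assumes that executions are matched for every sequence of coin tosses. The necessity results of
\cite{AE19,DSW22} concern the preservation of hyperproperties. Theorem~\ref{thm:objects} assumes only
that almost-sure termination is preserved.

The algorithms of \cite{HHT20,HHT21} already amplify a coin-guessing game by repetition, the former
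using fresh registers in each round. They are fixed algorithms, defeated by an adversary that may choose
freely among the linearisations of a register. The algorithm of \cite{HHT21} terminates with \emph{write
strongly-linearisable} registers, which that paper implements from single-writer ones.
Theorem~\ref{thm:objects} applies to each individual implementation of each deterministic type, and
Theorem~\ref{thm:register} shows that write strong-linearisability does not preserve termination in
general. In \cite{AEW22}, randomised implementations are used to limit the adversary's gain, with a bound
that depends on the number of coin tosses of the client. Such implementations fall outside
Theorem~\ref{thm:objects}, but are covered as processes by Theorems~\ref{thm:main}
and~\ref{thm:restart}.

Resolving nondeterminism on-line also occurs in automata theory. Random resolvers are studied in
\cite{HPT25,PPSTTY25}, and countable families of runs in \cite{HIK24}. A random on-line linearisation is
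a resolver of this general kind, with unbounded memory. Its probability of success on an infinite input
has to be positive, but need not be uniformly so.

\section{Conclusion}

A process may replace an image-finite specification, without harm to almost-sure termination, exactly
when it adds no divergences or failures and can be simulated without running into unbounded debt. For
deterministic wait-free shared objects this gives positive strong linearisability as the exact condition
for one instance, and strong linearisability as the exact condition for unboundedly many.

The results concern strong adversaries and assume no fairness. The distinguishing clients use one
additional thread, and those of Theorem~\ref{thm:objects}(a) may need unbounded memory and arbitrary coin
biases. I leave open what changes for computable clients or fair schedulers, and whether
Theorem~\ref{thm:main} extends to specifications that are not image-finite.

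\begin{thebibliography}{99}\small
\bibitem{AE19} H.~Attiya \& C.~Enea (2019): \emph{Putting Strong Linearizability in Context: Preserving
  Hyperproperties in Programs That Use Concurrent Objects}. Proc.\ DISC 2019. arXiv:1905.12063.
\bibitem{AEW22} H.~Attiya, C.~Enea \& J.L.~Welch (2022): \emph{Blunting an Adversary Against Randomized
  Concurrent Programs with Linearizable Implementations}. Proc.\ PODC 2022. arXiv:2106.15554.
\bibitem{DH84} R.~De~Nicola \& M.~Hennessy (1984): \emph{Testing equivalences for processes}. Theoretical
  Computer Science 34, pp.~83--133.
\bibitem{DGHM08} Y.~Deng, R.J.~van Glabbeek, M.~Hennessy \& C.C.~Morgan (2008): \emph{Characterising
  Testing Preorders for Finite Probabilistic Processes}. Logical Methods in Computer Science 4(4:4).
\bibitem{DGHM09} Y.~Deng, R.J.~van Glabbeek, M.~Hennessy \& C.C.~Morgan (2009): \emph{Testing Finitary
  Probabilistic Processes}. Proc.\ CONCUR 2009, LNCS 5710.
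\bibitem{DGHM14} Y.~Deng, R.J.~van Glabbeek, M.~Hennessy \& C.C.~Morgan (2014): \emph{Real-Reward Testing
  for Probabilistic Processes}. Theoretical Computer Science 538, pp.~16--36.
\bibitem{DGMZ07} Y.~Deng, R.J.~van Glabbeek, C.C.~Morgan \& C.~Zhang (2007): \emph{Scalar Outcomes Suffice
  for Finitary Probabilistic Testing}. Proc.\ ESOP 2007, LNCS 4421, pp.~363--378.
\bibitem{DSW22} B.~Dongol, G.~Schellhorn \& H.~Wehrheim (2022): \emph{Weak Progressive Forward Simulation
  Is Necessary and Sufficient for Strong Observational Refinement}. Proc.\ CONCUR 2022.
\bibitem{FLP85} M.J.~Fischer, N.A.~Lynch \& M.S.~Paterson (1985): \emph{Impossibility of distributed
  consensus with one faulty process}. Journal of the ACM 32(2), pp.~374--382.
\bibitem{vG19} R.J.~van Glabbeek (2019): \emph{Reward Testing Equivalences for Processes}. In: Models,
  Languages, and Tools for Concurrent and Distributed Programming, LNCS 11665.
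\bibitem{GHW11} W.~Golab, L.~Higham \& P.~Woelfel (2011): \emph{Linearizable Implementations Do Not Suffice
  for Randomized Distributed Computation}. Proc.\ STOC 2011, pp.~373--382. arXiv:1103.4690.
\bibitem{HHT20} V.~Hadzilacos, X.~Hu \& S.~Toueg (2020): \emph{On Linearizability and the Termination of
  Randomized Algorithms}. arXiv:2010.15210.
\bibitem{HHT21} V.~Hadzilacos, X.~Hu \& S.~Toueg (2021): \emph{On Register Linearizability and
  Termination}. Proc.\ PODC 2021. arXiv:2102.13242.
\bibitem{HIK24} E.~Hazard, O.~Idir \& D.~Kuperberg (2024): \emph{Explorable Parity Automata}.
  arXiv:2410.23187.
\bibitem{HHW12} M.~Helmi, L.~Higham \& P.~Woelfel (2012): \emph{Strongly linearizable implementations:
  possibilities and impossibilities}. Proc.\ PODC 2012.
\bibitem{HPT25} T.A.~Henzinger, K.~Prakash \& K.S.~Thejaswini (2025): \emph{Resolving Nondeterminism with
  Randomness}. arXiv:2502.12872.
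\bibitem{HW90} M.P.~Herlihy \& J.M.~Wing (1990): \emph{Linearizability: A correctness condition for
  concurrent objects}. ACM TOPLAS 12(3), pp.~463--492.
\bibitem{Kak48} S.~Kakutani (1948): \emph{On equivalence of infinite product measures}. Annals of
  Mathematics 49, pp.~214--224.
\bibitem{Kuhn53} H.W.~Kuhn (1953): \emph{Extensive games and the problem of information}. In: Contributions
  to the Theory of Games II, Princeton University Press, pp.~193--216.
\bibitem{LSV07} N.~Lynch, R.~Segala \& F.~Vaandrager (2007): \emph{Observing Branching Structure through
  Probabilistic Contexts}. SIAM Journal on Computing 37(4), pp.~977--1013.
\bibitem{PPSTTY25} S.~Paul, D.~Purser, S.~Schewe, Q.~Tang, P.~Totzke \& D.-D.~Yen (2025): \emph{Resolving
  Nondeterminism by Chance}. arXiv:2504.10234.
\bibitem{Seg96} R.~Segala (1996): \emph{Testing Probabilistic Automata}. Proc.\ CONCUR 1996, LNCS 1119,
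  pp.~299--314.
\bibitem{Wil91} D.~Williams (1991): \emph{Probability with Martingales}. Cambridge University Press.
\bibitem{YL92} W.~Yi \& K.G.~Larsen (1992): \emph{Testing probabilistic and nondeterministic processes}.
  Proc.\ PSTV 1992, pp.~47--61.
\end{thebibliography}
\end{document}
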